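# A short proof of the Oka principle for Stein $G$-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a Stein $G$-manifold, with $G$ reductive and quotient $Q$. Schwarz proved that the holomorphic and the strongly continuous twisted forms of $X$ over $Q$ have the same classification. His proof rests on the homotopy principle of Kutzschebauch, Lárusson and Schwarz. We give a short proof that assumes no Oka principle. It uses Cartan's Theorem B, a linear differential equation, a cutoff function and a local scaling argument.

## 1. Introduction

Let a reductive complex Lie group $G$ act holomorphically on a Stein manifold $X$, with categorical quotient $p\colon X\to Q$. Write $X_U=p^{-1}(U)$. The fibres $X_q$ are affine $G$-varieties, possibly non-reduced.

Let $\mathcal A(U)$ be the group of $G$-biholomorphisms of $X_U$ over the identity of $U$. Let $\mathcal A_c(U)\supset\mathcal A(U)$ be the group of strong $G$-homeomorphisms of $X_U$. These are given by continuous families of $G$-automorphisms of the fibres; the definition is recalled in §2.

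**Theorem 1** (Schwarz [S18, Theorems 1.1, 1.2, Corollary 1.3]). *The natural map $H^1(Q,\mathcal A)\to H^1(Q,\mathcal A_c)$ is bijective. More precisely, let $\{U_i\}$ be an open cover of $Q$.*

*(a) If $\Phi_{ij},\Psi_{ij}$ are $\mathcal A$-cocycles and $\Phi_{ij}=c_i\Psi_{ij}c_j^{-1}$ with $c_i\in\mathcal A_c(U_i)$, then the same equation has a solution $c_i'\in\mathcal A(U_i)$.*

*(b) If $\Phi_{ij}$ is an $\mathcal A_c$-cocycle and the $U_i$ are Stein, then there are $c_i\in\mathcal A_c(U_i)$ such that all $c_i\Phi_{ij}c_j^{-1}$ are holomorphic.*

For an arbitrary cover, (b) applies on any Stein refinement. The proof in [S18] also begins by refining the cover, and this cannot be avoided (see the end of §6).

### Previous work

For free actions, Theorem 1 is Grauert's Oka principle [Gra, C]. Heinzner and Kutzschebauch [HK] proved an equivariant version of Grauert's theorem, from which Kutzschebauch, Lárusson and Schwarz [KLS15] deduced (a) for generic actions.

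In general, (a) follows from [KLS17, Theorem 1.4]. That proof deforms strong homeomorphisms into an auxiliary class of diffeomorphisms, develops the Fréchet topology and logarithms for that class, and then carries out Cartan's induction. Schwarz [S18] obtains (b) from that theorem, a theory of logarithms and completeness for $\mathcal A_c$, and two further Cartan inductions.

This is the route described in the survey [KLS22]. Studer's homotopy theorem [St20] and splitting lemma [St21] shorten parts of such arguments, but leave the analytic hypotheses to be verified. I know of no other proof of Theorem 1.

### What is new

The contribution of this paper is a direct proof of (a) and (b) together. An $\mathcal A_c$-cocycle defines a topological $G$-space $Z$ over $Q$. In §5 we form the simplicial set $\mathbf J(Q)$ of holomorphic structures on $Z$, and we prove the following.

**Theorem 2.** *The simplicial set $\mathbf J(Q)$ is contractible; in particular, $Z$ has a holomorphic structure. Any two holomorphic structures differ by a strong homeomorphism of $Z$.*

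The main observation is that deformations of holomorphic *structures* can be cut off, although deformations of holomorphic *maps* cannot. Near a Stein compact set, Theorem B shows that a deformation of structures is induced by a family of homeomorphisms $g_t$. We then replace $t$ by $\chi(q)t$, where $\chi$ is a cutoff function.

As a result, the proof needs no topology on groups of sections, no logarithms, no Runge approximation and no nonlinear splitting lemma. It also needs neither the Luna stratification nor the fact that twisted forms of $X$ are Stein. The supplementary results of [S18] on homotopies and approximation are neither used nor discussed here.

Several ideas are borrowed. Lemma 3 is the classical Ehresmann–Kodaira–Spencer argument. The scaling and the use of the Reynolds operator in Lemma 4 come from [KLS15] and [KLS17, §3]; we give a complete proof. Corollary 6 is a form of Gromov's flexibility [Gro], and the slicing of boxes goes back to Cousin and Cartan. Deriving a gluing property from homotopy invariance of torsors has an algebraic counterpart in [AHW].

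## 2. Preliminaries

### Quoted results

Besides Theorem B, we use the following standard facts.

**(F1) Slice theorem** [L, Sn]. The quotient $Q$ is a Stein space. Each $q_0\in Q$ has a neighbourhood $U$ such that $X_U$ is $G$-biholomorphic to a saturated open subset of $T=G\times^HW$. Here $H$ is reductive, $W$ is an $H$-module, and $q_0$ is the image of the zero section.

We call $U$ a *slice neighbourhood* and put $R=\mathbb C[T]$ and $S=R^G$. For $q\in U$ we have $\mathbb C[X_q]=R/\mathfrak m_qR$.

**(F2) Covariants** [S80, §6], [R]. Each isotypic component of $R$ is a finite $S$-module. If $U$ is a Stein slice neighbourhood, the algebra of $G$-finite holomorphic functions on $X_U$ is $\mathcal O(U)\otimes_SR$.

**(F3) Coherence** [R]. The $G$-invariant holomorphic vector fields on the sets $X_U$ form a coherent sheaf on $Q$.

**(F4)** [N]. There is a proper injective holomorphic map $h\colon Q\to\mathbb C^N$.

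We also apply (F2) and (F3) to $X\times\Omega$, where $\Omega\subset\mathbb C^n$ is a convex domain with trivial action.

From elementary simplicial homotopy theory [GJ, Chapters I and V] we use two facts. We call a simplicial set $J$ *contractible* if it is a contractible Kan complex. Equivalently, every map $\partial\Delta[n]\to J$, $n\ge0$, extends to $\Delta[n]$.

**(S1)** If $\Gamma'\subset\Gamma$ are simplicial groups, then $\Gamma\to\Gamma/\Gamma'$ is a Kan fibration of Kan complexes.

**(S2)** Kan fibrations have the lifting property for inclusions that are weak equivalences. In particular, they have the relative homotopy lifting property. A Kan fibration between contractible complexes has the lifting property for all inclusions.

### Families

Let $\Delta^n=\{t\in\mathbb R^n:t_k\ge0,\ \sum t_k\le1\}\subset\mathbb C^n$. Consider a family $\sigma=(\sigma(t))_{t\in\Delta^n}$ of $G$-homeomorphisms of $X_U$ over $U$.

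We call $\sigma$ **strong** if the following holds over a slice neighbourhood of each point of $U$. The maps $\sigma(t)|_{X_q}$ come from algebraic $G$-automorphisms $\sigma_{q,t}$ of $X_q$, and every $f\in R$ has a finite expansion

$$\sigma_{q,t}^*f=\sum_j a_j(q,t)\,f_j\quad\text{in }\mathbb C[X_q],\qquad f_j\in R,\quad a_j\text{ continuous}.\tag{1}$$

It suffices to check (1) on algebra generators. By (F2), the condition does not depend on the slice.

Let $f_1,\dots,f_r$ be module generators of finitely many isotypic components that generate $R$. Projecting onto these components, we see that (1) says that the $f_j$ are transformed by a continuous matrix. For $n=0$ this is the definition of $\mathcal A_c(U)$ in [S18, §§1, 3].

Strong families are clearly closed under composition. They are also closed under inversion. Indeed, near $q_0$, Nakayama's lemma lets us use generators that form a basis of the chosen components of $\mathbb C[X_{q_0}]$. The matrix is then invertible on $\{q_0\}\times\Delta^n$, hence nearby, and its inverse is a matrix for $\sigma^{-1}$.

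(The conventions about non-reduced fibres play no role. The proof is unchanged if one retains the $\sigma_{q,t}$ as part of the data, or if one requires (1), for $\sigma$ and $\sigma^{-1}$, only as an identity of functions; compare [KLS22, §2].)

For $\Omega\subset\mathbb C^n$ open, a **holomorphic family** is a family $\sigma(t)\in\mathcal A(U)$, $t\in\Omega$, such that $\sigma(t)(x)$ is holomorphic in $(x,t)$. A family over $\Delta^n$ is **analytic** if, locally on $U$, it extends to a holomorphic family over a neighbourhood of $\Delta^n$.

Over a relatively compact subset of $U$, one convex neighbourhood $\Omega$ of $\Delta^n$ suffices. By the identity theorem, identities between analytic families persist on $\Omega$. By (F2), analytic families satisfy (1) with holomorphic coefficients.

Let $\mathbf A_n\subset\mathbf C_n$ be the sheaves of analytic and of strong families over $\Delta^n$. Face and degeneracy maps are affine, so we obtain sheaves of simplicial groups $\mathbf A\subset\mathbf C$, with $\mathbf A_0=\mathcal A$ and $\mathbf C_0=\mathcal A_c$. We identify vertices with constant families.

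For a sheaf $\mathbf F$ and a compact set $K$, we write $\mathbf F(K)$ for the germs of sections along $K$. Germs along $K'$ and $K''$ that agree as germs along $K'\cap K''$ glue to a germ along $K'\cup K''$.

## 3. Holomorphic families of cocycles are trivial

A *form of $X$* is a complex $G$-manifold $Y$ over $Q$ that is $G$-biholomorphic to $X$ locally over $Q$. Automorphisms of forms are always equivariant and over $Q$.

**Lemma 3.** *Let $Y$ be a form of $X$, let $\{V_\alpha\}$ be an open cover of a Stein open set $U\subset Q$, and let $\Omega\subset\mathbb C^n$ be a convex domain containing $0$. Let $u_{\alpha\beta}(t)$, $t\in\Omega$, be a holomorphic family of cocycles of automorphisms of $Y$. Then there are holomorphic families $c_\alpha(t)$ of automorphisms of $Y_{V_\alpha}$ with $c_\alpha(0)=1$ and*

$$u_{\alpha\beta}(t)=c_\alpha(t)\,u_{\alpha\beta}(0)\,c_\beta(t)^{-1}.$$

*Proof.* Glue the manifolds $Y_{V_\alpha}\times\Omega$ by the $u_{\alpha\beta}$. This gives a complex $G$-manifold $\mathcal Y$ over $U\times\Omega$, locally isomorphic to $X\times\Omega$.

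Let $\mathfrak v$ be the sheaf on $U\times\Omega$ of invariant holomorphic vector fields on $\mathcal Y$ that annihilate the functions from the base. Locally it is the kernel of $\xi\mapsto(\xi w_1,\dots,\xi w_l)$, where the $w_i$ embed the base. It is therefore coherent by (F3).

Let $z_1,\dots,z_n$ be the coordinates on $\Omega$. The field $\partial/\partial z_k$ has an obvious invariant lift to each piece $Y_{V_\alpha}\times\Omega$. The differences of these lifts form a $\mathfrak v$-cocycle, which is a coboundary by Theorem B. Hence $\partial/\partial z_k$ has a global invariant holomorphic lift $\xi_k$ to $\mathcal Y$.

Fix $t\in\Omega$ and put $\xi=\sum t_k\xi_k$. An integral curve of $\xi$ that starts over $(q,0)$ lies over $s\mapsto(q,st)$. We claim that it exists for $0\le s\le1$.

Near $q$, identify $\mathcal Y$ with $X\times\Omega$ and take $f_1,\dots,f_r$ as in §2. Since $\xi$ is invariant, (F2) gives $\xi f_i=\sum d_{ij}f_j$, with $d_{ij}$ holomorphic on the base. Along the curve, the vector $(f_i)$ thus solves a linear differential equation with coefficients continuous on $[0,1]$, so it stays bounded. The $f_i$ embed $X_q$ as a closed subset of $\mathbb C^r$, so the curve stays in a compact set. This proves the claim, and the same argument applies to the backward flow.

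The time-one map is therefore a $G$-biholomorphism from $\mathcal Y|_{U\times\{0\}}$ to $\mathcal Y|_{U\times\{t\}}$ over $U$. It depends holomorphically on $t$ and is the identity for $t=0$. Let $c_\alpha(t)$ be its expression in the $\alpha$-th piece. Then $c_\alpha(t)u_{\alpha\beta}(0)=u_{\alpha\beta}(t)c_\beta(t)$. ∎

## 4. The local comparison

**Lemma 4.** *For every $q_0\in Q$, the inclusion of stalks $\mathbf A(q_0)\subset\mathbf C(q_0)$ is a weak equivalence. Hence $\mathbf C(q_0)/\mathbf A(q_0)$ is contractible.*

*Proof.* The second assertion follows from the first by (S1) and the homotopy exact sequence. For the first, we retract both stalks onto families in one Lie group.

Take a slice at $q_0$. The scalings $m_s[g,w]=[g,sw]$ grade $R=\bigoplus_{d\ge0}R_d$. They induce maps $q\mapsto sq$ of the quotient that fix $q_0$. Since $T$ is a vector bundle over the affine variety $G/H$, the algebra $R$ is generated by $R_0=\mathbb C[G/H]$ and $R_1$.

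Let $E$ be a finite sum of isotypic components of $R_0$ and $R_1$ that generates $R$. It is finite-dimensional. Let $L$ be the group of algebraic $G$-automorphisms of $T$ that commute with the scalings and fix $S$ pointwise. Its action on $E$ identifies $L$ with a closed algebraic subgroup of $GL(E)$.

Let $\sigma$ be a germ at $q_0$ of a strong family. When $\sigma$ is analytic, we take all coefficients below to be holomorphic.

*Step 1. If $f\in R_e$ with $e\in\{0,1\}$, then the $f_j$ in (1) can be chosen homogeneous of degrees $d_j\ge e$.*

Only $e=1$ needs proof. The Reynolds operator $\rho\colon R\to S$ preserves degrees. On a fibre it induces the projection of $\mathbb C[X_q]$ onto its invariants $\mathbb C$, and this projection is unchanged by $G$-automorphisms of $X_q$. The bilinear form $\rho(f'f'')$ on $R_0$ is nondegenerate, because its radical is a proper $G$-stable ideal of $\mathbb C[G/H]$.

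Write (1) with homogeneous $f_j$, so that those of degree zero, say $f_1,\dots,f_\ell$, are linearly independent. For $i\le\ell$, choose $f_i'\in R_0$ with $\rho(f_i'f_j)=\delta_{ij}$ for $j\le\ell$, and expand $(\sigma^{-1})^*f_i'=\sum_k b_k\varphi_k$ as in (1). Computing on each fibre gives

$$a_i+\sum_{j>\ell}a_j\,\rho(f_i'f_j)=\rho(f_i'\cdot\sigma^*f)=\rho\big((\sigma^{-1})^*f_i'\cdot f\big)=\sum_k b_k\,\rho(\varphi_kf).$$

The invariants $\rho(f_i'f_j)$ for $j>\ell$, and the invariants $\rho(\varphi_kf)$, have no term of degree zero. Substituting for $a_i$ therefore rewrites $a_if_i$ as a combination of elements of positive degree.

*Step 2. Scaling.*

For $0<|s|<2$, put $\sigma^s(t)=m_s^{-1}\sigma(t)m_s$. These maps are defined over one neighbourhood of $q_0$. For $f$ as in Step 1,

$$(\sigma^s_{q,t})^*f=\sum_j s^{\,d_j-e}\,a_j(sq,t)\,f_j.\tag{2}$$

The coefficients extend continuously to $s=0$, and holomorphically if $\sigma$ is analytic. A basis of $E$ embeds $T$ as a closed subvariety of a vector space. So $\sigma^s(t)(x)$ extends to $s=0$, jointly continuously or holomorphically, with

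$$\sigma^0(t)^*f=\sum_{d_j=e}a_j(q_0,t)\,f_j.\tag{3}$$

Thus $\sigma^0(t)$ is a polynomial map that preserves degrees. Passing to the limit shows that it takes values in $T$, is equivariant, fixes $S$, and has inverse $(\sigma^{-1})^0(t)$. These identities hold on a nonempty $G$-stable open subset of $T$, hence on $T$. So $\sigma^0(t)\in L$. By (3), the map $\sigma^0\colon\Delta^n\to L$ is continuous, and it is real-analytic if $\sigma$ is analytic.

An $n$-simplex of $\Delta[1]$ is an affine map $\theta\colon\Delta^n\to[0,1]$. By (2), the family $t\mapsto\sigma^{\theta(t)}(t)$ is strong, and it is analytic if $\sigma$ is. It equals $\sigma$ if $\sigma$ takes values in $L$. This defines simplicial deformation retractions

- of $\mathbf C(q_0)$ onto the singular complex $\operatorname{Sing}L$, and
- of $\mathbf A(q_0)$ onto the subcomplex $\operatorname{Sing}^\omega L$ of real-analytic simplices.

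*Step 3. The inclusion $\operatorname{Sing}^\omega L\subset\operatorname{Sing}L$ is a weak equivalence.*

Both are simplicial groups, hence Kan complexes. So it suffices to deform a continuous $\gamma\colon\Delta^n\to L$ with real-analytic facets, relative to the boundary, to a real-analytic map.

Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates and put $F_k=\{\lambda_k=0\}$. We first find a real-analytic $\alpha\colon\Delta^n\to\operatorname{End}E$ equal to $\gamma$ on the boundary. Suppose $\alpha=\gamma$ on $F_0,\dots,F_{k-1}$. On $F_k$ we then have $\gamma-\alpha=\lambda_0\cdots\lambda_{k-1}\beta$ with $\beta$ real-analytic. Extend $\beta$ by an affine retraction $\Delta^n\to F_k$ and add $\lambda_0\cdots\lambda_{k-1}\beta$ to $\alpha$. Now $\alpha=\gamma$ on $F_0,\dots,F_k$, and we continue by induction.

Since $\gamma-\alpha$ vanishes on the boundary, the Weierstrass theorem gives a polynomial map $P$ such that $\gamma'=\alpha+\lambda_0\cdots\lambda_nP$ is uniformly close to $\gamma$. Let $r$ be a real-analytic retraction onto $L$ of a tubular neighbourhood of $L$ in $\operatorname{End}E$. Then $r((1-s)\gamma+s\gamma')$ is the required deformation. ∎

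## 5. The space of holomorphic structures

Fix an $\mathcal A_c$-cocycle $\Phi_{ij}$ on a cover $\{U_i\}$ of $Q$. Gluing the $X_{U_i}$ gives a topological $G$-space $Z$ over $Q$, with homeomorphisms $\varepsilon_i\colon X_{U_i}\to Z_{U_i}$ satisfying $\varepsilon_i^{-1}\varepsilon_j=\Phi_{ij}$.

An *$n$-chart* over an open set $V$ is a family $e(t)\colon X_V\to Z_V$, $t\in\Delta^n$, such that all $\varepsilon_i^{-1}e$ are strong. The sheaf $\mathbf A_n$ acts on the sheaf of $n$-charts from the right. Let $\mathbf J_n$ be the quotient sheaf.

Concretely, an element of $\mathbf J_n(U)$ is given by an atlas of $n$-charts $e_\alpha$, over an open cover of $U$, whose transitions $e_\alpha^{-1}e_\beta$ are analytic. Two atlases give the same element if their union is again such an atlas.

The $\mathbf J_n$ form a sheaf of simplicial sets $\mathbf J$. We call its vertices **holomorphic structures**. Its stalk at $q$ is isomorphic to $\mathbf C(q)/\mathbf A(q)$, which is contractible by Lemma 4.

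A family $g(t)$ of homeomorphisms of $Z$ over $Q$ is *strong* if all $\varepsilon_i^{-1}g\varepsilon_i$ are strong. These global families form a simplicial group $\Gamma$, which acts on $\mathbf J$ by $e\mapsto ge$.

A *Stein compact* is a compact set with a basis of Stein neighbourhoods.

**Lemma 5.** *Let $K\subset Q$ be a Stein compact and let $\mu\in\mathbf J_n(K)$. Then $\mu=g\cdot\mu(0)$ for some $g\in\Gamma_n$ with $g(0)=1$.*

*Proof.* Represent $\mu$ by a finite atlas $e_\alpha$. After shrinking, its domains cover a Stein neighbourhood $U$ of $K$, and the transitions $u_{\alpha\beta}=e_\alpha^{-1}e_\beta$ extend holomorphically to one convex domain $\Omega\supset\Delta^n$. Take $c_\alpha$ from Lemma 3. The conclusion of that lemma says that

$$g'(t)=e_\alpha(t)\,c_\alpha(t)\,e_\alpha(0)^{-1}$$

is independent of $\alpha$. So $g'$ is a strong family on $Z_U$ with $g'(0)=1$. Since the $c_\alpha$ are analytic, $g'\cdot\mu(0)=\mu$.

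Choose a continuous $\chi\colon Q\to[0,1]$ with compact support in $U$ and equal to $1$ near $K$. Define

$$g(t)=g'(\chi(q)\,t)\quad\text{on }Z_q,\ q\in U,$$

and let $g(t)$ be the identity over $Q\setminus\operatorname{supp}\chi$. The substitution preserves continuity of the coefficients in (1). Hence $g\in\Gamma_n$, and $g=g'$ near $K$. ∎

**Corollary 6.** *If $K\subset K'$ are Stein compacts, then the restriction $\mathbf J(K')\to\mathbf J(K)$ is a Kan fibration.*

*Proof.* Let $\nu$ be a vertex of $\mathbf J(K)$. By Lemma 5, a simplex with one vertex in the orbit $\Gamma\nu$ lies entirely in that orbit. So the orbit is a union of components of $\mathbf J(K)$. By (S1), the orbit map $\Gamma\to\mathbf J(K)$ is a Kan fibration. The same holds for $K'$.

Now take a horn in $\mathbf J(K')$ and a filler of its image in $\mathbf J(K)$. The orbit map at a vertex of the horn gives

$$\Gamma\longrightarrow\mathbf J(K')\longrightarrow\mathbf J(K),$$

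where the first map and the composite are Kan fibrations. The inclusion of a vertex in a horn is a weak equivalence, so the horn lifts to $\Gamma$. Fill it in $\Gamma$ over the given filler, and map the result to $\mathbf J(K')$. ∎

Take $h\colon Q\to\mathbb C^N=\mathbb R^{2N}$ from (F4). A *box* is a product of $2N$ compact intervals, some of which may be points. The preimage of a box is a Stein compact, since $h$ is proper and preimages of open boxes are Stein. Put $K_m=h^{-1}([-m,m]^{2N})$.

**Proposition 7.** *For every box $B$, the simplicial set $\mathbf J(h^{-1}B)$ is contractible. So is $\mathbf J(Q)$.*

*Proof.* We use induction on $\dim B$. If $B$ is a point, then $h^{-1}B$ is empty or a point. In the first case there is nothing to prove, and in the second Lemma 4 applies.

Otherwise, reorder the real coordinates so that $B=[a,b]\times B'$ with $a<b$. For an interval $I\subset[a,b]$, put $K_I=h^{-1}(I\times B')$. Let $\beta\colon\partial\Delta[n]\to\mathbf J(K_{[a,b]})$ be given.

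By induction, $\beta$ has a filler over each slice $K_{\{x\}}$. This filler is a germ, so it is also a filler over $K_I$ for some neighbourhood $I$ of $x$ in $[a,b]$. By compactness, there is a subdivision $a=x_0<\dots<x_l=b$ with a filler over each $K_{[x_k,x_{k+1}]}$.

Suppose we have fillers over $K_{[a,x_k]}$ and $K_{[x_k,x_{k+1}]}$. These two sets meet in $K_{\{x_k\}}$. Since $\mathbf J(K_{\{x_k\}})$ is contractible, the restrictions of the two fillers are homotopic relative to $\partial\Delta[n]$. By Corollary 6, this homotopy lifts to a deformation of the second filler, relative to $\partial\Delta[n]$. The two fillers then agree as germs along $K_{\{x_k\}}$, so they glue. After finitely many steps we have a filler over $K_{[a,b]}$.

Finally, $\mathbf J(Q)=\varprojlim\mathbf J(K_m)$, and the maps in this tower are Kan fibrations between contractible complexes. Given $\partial\Delta[n]\to\mathbf J(Q)$, choose a filler over $K_1$ and lift it successively to each $K_m$ by (S2). ∎

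**Proof of Theorem 2.** Contractibility is Proposition 7. In particular, any two holomorphic structures are the ends $\mu(0),\mu(1)$ of some $\mu\in\mathbf J_1(Q)$. We must find $g\in\Gamma_0$ with $g\cdot\mu(0)=\mu(1)$.

Lemma 3 does not apply directly, because the complex neighbourhood of $[0,1]$ on which $\mu$ is defined may shrink at infinity in $Q$. We get around this by subdividing the interval.

Let $Y$ be $Z$ with the structure $\mu(0)$. It is a form of $X$. By Lemma 5, there are $g_m\in\Gamma_1$ with $g_m(0)=1$ and $\mu=g_m\cdot\mu(0)$ near $K_m$.

The family $u_m=g_m^{-1}g_{m+1}$ fixes the constant simplex $\mu(0)$ near $K_m$. This means that it is an analytic family of automorphisms of $Y$ there. So over the interior $V_m$ of $K_m$, it extends holomorphically to a neighbourhood of $[0,1]$ in $\mathbb C$. For a large integer $M=M(m)$, the product

$$\tilde u_m(s)=\prod_{k=0}^{M-1}u_m\Big(\frac kM\Big)^{-1}u_m\Big(\frac{k+s}M\Big),$$

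with $k$ increasing from left to right, is a holomorphic family on the fixed disc $|s|<2$. We have $\tilde u_m(0)=1$, and $\tilde u_m(1)=u_m(1)$ by telescoping.

The products $\tilde u_m\tilde u_{m+1}\cdots\tilde u_{l-1}$ on $V_m\cap V_l=V_m$, for $m<l$, define a holomorphic family of cocycles for the increasing cover $\{V_m\}$ of $Q$. It is trivial at $s=0$. Lemma 3, evaluated at $s=1$, gives holomorphic automorphisms $c_m$ of $Y_{V_m}$ with

$$g_m(1)^{-1}g_{m+1}(1)=c_m\,c_{m+1}^{-1}\quad\text{over }V_m.$$

Hence the maps $g_m(1)c_m$ glue to an element $g\in\Gamma_0$. Since $c_m$ preserves $\mu(0)$, we have $g\cdot\mu(0)=\mu(1)$. ∎

## 6. Proof of Theorem 1

Construct $Z$ and the $\varepsilon_i$ from $\Phi_{ij}$ as in §5.

**(a)** The atlas $\{\varepsilon_ic_i\}$ has transitions $\Psi_{ij}$, and the atlas $\{\varepsilon_i\}$ has transitions $\Phi_{ij}$. So both define holomorphic structures on $Z$. By Theorem 2, some $g\in\Gamma_0$ carries the first to the second. This means that the maps $c_i'=\varepsilon_i^{-1}g\,\varepsilon_ic_i$ belong to $\mathcal A(U_i)$. They satisfy

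$$c_i'\,\Psi_{ij}\,(c_j')^{-1}=\varepsilon_i^{-1}\varepsilon_j=\Phi_{ij}.$$

**(b)** By Theorem 2, $Z$ has a holomorphic structure $\mu$. Over $U_i$, the single chart $\varepsilon_i$ defines a second structure. Apply Theorem 2 to the Stein $G$-manifold $X_{U_i}$. It gives a strong homeomorphism $g_i$ of $Z_{U_i}$ such that $g_i\varepsilon_i$ is a chart of $\mu$.

Write $g_i\varepsilon_i=\varepsilon_ic_i^{-1}$ with $c_i\in\mathcal A_c(U_i)$. The maps $c_i\Phi_{ij}c_j^{-1}$ are transitions between charts of $\mu$, so they are holomorphic.

Part (a) gives injectivity of $H^1(Q,\mathcal A)\to H^1(Q,\mathcal A_c)$. Every cover has a Stein refinement, so (b) gives surjectivity. ∎

**Remark.** Some condition on the cover is necessary in (b). Let $Q=\{z_1^2+z_2^2+z_3^2=1\}$, which is diffeomorphic to $TS^2$, and let $G=\mathbb C^*$ and $X=Q\times G$. The pullback to $Q$ of the complex line bundle $TS^2$ is topologically nontrivial, but it is trivial on $U_0=Q\setminus S^2$. By Hartogs' theorem, a holomorphic line bundle on $Q$ that is holomorphically trivial on $U_0$ is trivial. So a cocycle for this bundle cannot be made holomorphic on a cover that contains $U_0$.
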